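\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\title{Optimal Decay Rates for the 2D Compressible Navier--Stokes System with Large Data, Vacuum and Potential Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best exponential rate at which large strong solutions of the two-dimensional barotropic Navier--Stokes system approach a positive steady state $\rho_s$. The shear viscosity is a constant $\mu$, the bulk viscosity is $\rho^\beta$ with $\beta>1$, and the potential force may be large. Without vacuum, the best exponent is the decay exponent $\xi_*$ of the linearized system, whatever the size of the data. If vacuum is allowed, the best exponent in $L^p\times W^{1,p}$ is $\min\{\xi_*,\ \min\rho_s^\gamma/(2\mu p)\}$. The results hold in bounded domains with Navier-slip conditions. They also hold in the periodic domain, where the case of a nonzero force was left open by Fan, Li and Wang.
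\end{abstract}

\section{Introduction and main results}
This paper concerns viscous barotropic flow in a two-dimensional domain $\Omega$, driven by a potential $f=f(x)$:
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-\nabla\big((\mu+\lambda)\dv u\big)+\nabla P=\rho\nabla f,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u$ is the velocity, and
\[
P=\rho^\gamma,\qquad \mu=\text{constant}>0,\qquad \lambda=\rho^\beta .
\]
Two geometries are treated together.

\textit{Case 1.} $\Omega$ is a bounded, simply connected $C^{2,1}$ domain with outer normal $n$, and
\begin{equation}\label{slip}
u\cdot n=0,\qquad \rot u=-Ku\cdot n^\bot\quad\text{on }\pO .
\end{equation}
Here $\rot u=\partial_2u_1-\partial_1u_2$, $n^\bot=(n_2,-n_1)$, and $K\ge0$ is smooth. We fix $C^{1,1}$ extensions of $n$ and $K$ to $\overline\Omega$.

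\textit{Case 2.} $\Omega=\mathbb R^2/\mathbb Z^2$. All terms containing $n$, $K$ or $\pO$ are then dropped.

The model goes back to Vaigant--Kazhikhov \cite{VK}, who found global large solutions for $\beta>3$. Jiu--Wang--Xin \cite{JWX} admitted vacuum. The range $\beta>4/3$ was reached by Huang--Li \cite{HL} in Case 2 and by Fan--Li--Li \cite{FLL} in Case 1. For $f=0$, Fan--Jiang--Li--L\"u \cite{FJLL1,FJLL2} have recently covered all $\beta>1$. Global existence for $\beta=1$ in domains without boundary is treated in \cite{FHL,LLY}.

Convergence of weak solutions to a steady state was proved by Feireisl--Petzeltov\'a \cite{FP} and Novotn\'y--Stra\v skraba \cite{NS}; for exponential convergence see \cite{KPX,SX}. The work closest to ours is that of Fan--Li--Wang \cite{FLW}. For $\beta>4/3$ and under the mass condition \eqref{mass} below, they show that the density is bounded uniformly in time and that
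\[
\|\rho-\rho_s\|_{L^p}+\|\nabla u\|_{L^p}\le Ce^{-\xi t}
\]
for some $\xi>0$ depending on $p$ and on the initial data. In Case 2 they require $\nabla f=0$. For $f=0$ and $K\not\equiv0$, an estimate of this form is proved in \cite{FJLL1} for $\beta>1$. These exponents come from non-sharp energy inequalities, and as far as we know the best one has not been identified. Our purpose is to identify it, in both cases and with a force.

We need some notation. We write $\int g=\int_\Omega g\,dx$, $\bar g$ for the mean of $g$, $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\nabla^\bot=(\partial_2,-\partial_1)$, and $\dot g=D_tg=g_t+u\cdot\nabla g$. Put
\[
\nu(\rho)=2\mu+\rho^\beta,\quad \theta(\rho)=2\mu\log\rho+\frac{\rho^\beta}{\beta},\quad h(\rho)=\frac{\gamma\rho^{\gamma-1}}{\gamma-1},\quad k(\rho)=\frac{P'(\rho)}{\theta'(\rho)}=\frac{\gamma\rho^\gamma}{2\mu+\rho^\beta}.
\]
Let $V_p=\{v\in W^{1,p}: v\cdot n=0\text{ on }\pO\}$, $V=V_2$, and
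\[
\Q_\rho(v,\phi)=\int\big(\nu(\rho)\dv v\,\dv\phi+\mu\rot v\,\rot\phi\big)+\mu\int_\pO Kv\cdot\phi\,dS .
\]
We fix a total mass $m$ satisfying the condition of Matsumura--Padula \cite{MP},
\begin{equation}\label{mass}
m>\int h^{-1}\big(f-\min f\big).
\end{equation}
The steady density $\rho_s>0$ is defined by $h(\rho_s)=f+\text{constant}$ and $\int\rho_s=m$. We set $P_s=P(\rho_s)$. In Case 2 let $\cS=\{e\in\mathbb R^2:e\cdot\nabla f\equiv0\}$; in Case 1 let $\cS=\{0\}$. The linearization of \eqref{NS} at $(\rho_s,0)$ is
\begin{equation}\label{lin}
\begin{cases}
\varsigma_t+\dv(\rho_sv)=0,\qquad \int\varsigma=0,\qquad \int\rho_sv\perp\cS,\\[2pt]
\frac{d}{dt}\int\rho_sv\cdot\phi+\Q_{\rho_s}(v,\phi)=\int h'(\rho_s)\,\varsigma\,\dv(\rho_s\phi)\quad\text{for all }\phi\in V .
\end{cases}
\end{equation}
We call $\zeta\in\mathbb C$ an eigenvalue if \eqref{lin} has a solution $e^{\zeta t}(\varsigma,v)$ with $0\ne(\varsigma,v)\in L^2\times V$. The exponents in our results are
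\begin{equation}\label{exps}
\begin{gathered}
k_0=\min_{\overline\Omega}k(\rho_s),\qquad
\xi_*=\inf\big(\{k_0\}\cup\{-\operatorname{Re}\zeta:\ \zeta\text{ is an eigenvalue}\}\big),\\
\kappa=\frac{\min_{\overline\Omega}P_s}{2\mu},\qquad
\xi_p=\min\Big\{\xi_*,\ \frac\kappa p\Big\}.
\end{gathered}
\end{equation}
They are positive (Lemma \ref{Llin}), and they depend on the initial data only through $m$. For a fixed $q>2$ we consider data with
\begin{equation}\label{data}
0\le\rho_0\in W^{1,q},\qquad u_0\in V,\qquad \int\rho_0=m,\qquad \|\rho_0\|_\infty+\|u_0\|_{H^1}\le M,
\end{equation}
where $M$ is arbitrary.

\begin{theorem}\label{T1}
In Case 1, let $\beta>1$, $\gamma>1$, $f\in H^2$, and assume \eqref{mass} and \eqref{data}. Then \eqref{NS}--\eqref{slip} has a unique global strong solution, and the following hold with constants $C$ that depend on the data only through $m$ and $M$.

1) $\rho\le C$ on $\Omega\times[0,\infty)$.

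2) For every $1\le p<\infty$ and every $\xi<\xi_p$,
\begin{equation}\label{main}
\|\rho(t)-\rho_s\|_{p}+\|u(t)\|_{W^{1,p}}\le Ce^{-\xi t},\qquad t\ge1 .
\end{equation}
If $p>\max\{1,\kappa/\xi_*\}$, then \eqref{main} also holds with $\xi=\xi_p=\kappa/p$.

3) If $\rho_0\ge1/M$, then \eqref{main} holds for every $1\le p<\infty$ and every $\xi<\xi_*$.
\end{theorem}

\begin{theorem}\label{T2}
In Case 2, make the same assumptions, with any periodic $f\in H^2$. Let $U_\infty$ be the orthogonal projection of $m^{-1}\int\rho_0u_0$ onto $\cS$. Then all conclusions of Theorem \ref{T1} hold, with $u-U_\infty$ in place of $u$ in \eqref{main}.
\end{theorem}

Neither exponent can be increased.

\begin{theorem}\label{T3}
In either case, assume in addition that $f\in C^2(\overline\Omega)$, and let $1\le p<\infty$. For every $\xi>\xi_p$ there are data as in \eqref{data}, with $U_\infty=0$ in Case 2, for which \eqref{main} fails for every $C$. If $\xi>\xi_*$, there are such data with $\min\rho_0>0$.
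\end{theorem}

\begin{remark}\label{Rexp}
If $f=0$ and $K=0$, the best exponent is explicit. With $\bar\rho=m/|\Omega|$,
\[
\xi_p=\min\left\{\frac{\bar\rho^\gamma}{2\mu p},\ \ \frac{\gamma\bar\rho^\gamma}{2\mu+\bar\rho^\beta},\ \ \frac{(2\mu+\bar\rho^\beta)\lambda_N}{2\bar\rho},\ \ \frac{\mu\lambda_D}{\bar\rho}\right\}.
\]
Here $\lambda_N$ and $\lambda_D$ are the first positive Neumann and Dirichlet eigenvalues of $-\Delta$; both are replaced by $4\pi^2$ in Case 2 (see Appendix I). The four entries describe the closing of vacuum, the relaxation of small-scale density variations, the slowest sound wave, and the slowest vortex.
\end{remark}

\begin{remark}
The exponent $\kappa/p$ is a nonlinear effect. If $f=0$ and $\{\rho_0=0\}$ has positive measure, then \eqref{main} and \eqref{jac} below give
\[
ce^{-\kappa t/p}\le\|\rho(t)-\bar\rho\|_p\le Ce^{-\kappa t/p}\qquad\text{for all }p>\max\{1,\kappa/\xi_*\}.
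\]
\end{remark}

\begin{remark}
Theorem \ref{T2} settles the question in \cite[Remark 1.4]{FLW}. Condition \eqref{mass} cannot be omitted from it. Let $\gamma\le2$ and $f=-|x|^2/2$ near $0$. For small $\eps>0$ and a small nonzero solution of $X''=-X$, the pair
\[
\rho=h^{-1}\big((\eps-\tfrac12|x-X(t)|^2)_+\big),\qquad u=X'(t)
\]
solves \eqref{NS} and is periodic in time. For the shallow water equations this motion appears in Thacker \cite{Th}.
\end{remark}

\begin{remark}
The threshold $\beta>1$ is due to \cite{FJLL1,FJLL2}, and Subsections \ref{S31}--\ref{S32} adapt their scheme to a force. We do not treat $\beta\le1$, and we do not decide whether \eqref{main} holds at $\xi=\xi_*$.
\end{remark}

The proofs rest on three points.

1. With vacuum, $\rho-\rho_s$ never becomes small in $L^\infty$, so the principle of linearized stability does not apply. Along particle paths, $\rho$ obeys an ordinary differential equation driven by the effective viscous flux, as in \cite{Ho,VK}. We solve the same equation from the initial value $\rho_s$ and obtain a comparison density $\tilde\rho$, which converges uniformly. The difference $\rho-\tilde\rho$ carries the effect of the vacuum, and it can be estimated without loss in the exponent.

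2. We compare the remaining part of the solution with \eqref{lin} by a compactness argument, which needs no uniform bound on $\nabla\rho$. To reach $p<2$, we estimate the acceleration in a negative norm. There the vacuum enters essentially through its area, rather than through the square root of its area.

3. In Case 2, viscosity does not damp the mean velocity $U$, and the force destroys its conservation. Condition \eqref{mass} excludes rigid oscillations. Two cross terms in the Lyapunov functional then transfer dissipation to $U$.

Section 2 collects the tools. Section 3 bounds the density and proves decay at some rate. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} in Section 5. The appendices deal with \eqref{lin} and with elliptic estimates.

\section{Preliminary}
In Case 2 we replace $(\rho,u)$ by $(\rho,u-U_\infty)(x+U_\infty t,t)$. This leaves \eqref{NS} and $\rho_s$ unchanged, so we may assume $U_\infty=0$. Until Section 5, the constants $c,C>0$ are independent of time and uniform over the class of data considered.

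\subsection{Technical tools}
For a functional $g$, let $\|g\|_{-1,p}$ be its norm in the dual of $V_{p'}$, where $1/p+1/p'=1$. Since $W^{1,1}\subset L^2$, we have $\|g\|_{-1,p}\le C\|g\|_2$ for $1<p<\infty$. The next lemma is proved in Appendix II.

\begin{lemma}\label{Lell}
1) Let $v\in V$ and $G\in L^2$ satisfy
\begin{equation}\label{CR}
\int(G\dv\phi+\mu\rot v\,\rot\phi)+\mu\int_\pO Kv\cdot\phi\,dS=\langle g,\phi\rangle\quad\text{for all }\phi\in V.
\end{equation}
Then, for $r>1$ and $2\le p<\infty$,
\begin{align}
\|G-\bar G\|_2+\|\rot v\|_2&\le C\big(\|g\|_{-1,2}+\|v\|_{L^r(\pO)}\big),\label{e0}\\
\|\nabla G\|_p+\|\nabla\rot v\|_p&\le C\big(\|g\|_p+\|v\|_{W^{1,p}}\big).\label{e1}
\end{align}

2) Let $1<p<\infty$ and $v\in V$. Then $\|\nabla v\|_p\le C(\|\dv v\|_p+\|\rot v\|_p)$. If $\Q_\rho(v,\cdot)=g$, then $\|\nabla v\|_p\le C\|g\|_{-1,p}$, where $C$ depends on $\rho$ only through $\|\rho\|_\infty$. In Case 1 both bounds hold for $\|v\|_{W^{1,p}}$.
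\end{lemma}

We also use the Sobolev inequality $\|g\|_r\le C_1\sqrt r\,\|g\|_{H^1}$ for $r\ge2$, and an inequality of Brezis--Gallouet type \cite{BG}.

\begin{lemma}\label{Llog}
For $g\in W^{1,3}$ and $0<\ell_2\le\ell_1\le1$,
\[
\|g\|_\infty\le C\big(\ell_1^{-1}\|g\|_2+\log^{1/2}(\ell_1/\ell_2)\|\nabla g\|_2+\ell_2^{1/3}\|\nabla g\|_3\big).
\]
In particular, $\|g\|_\infty\le C\|g\|_2^{1/4}\|g\|_{W^{1,3}}^{3/4}$.
\end{lemma}
\begin{proof}
Take a cone $\mathcal C\subset\Omega$ of fixed aperture, with vertex $x$ and height $c\ell_1$. Then
\[
|g(x)|\le C\ell_1^{-2}\int_{\mathcal C}|g|\,dy+C\int_{\mathcal C}\frac{|\nabla g(y)|}{|x-y|}\,dy .
\]
Split the last integral at $|x-y|=c\ell_2$ and apply H\"older's inequality.
\end{proof}

\subsection{Local solutions and the steady state}
We quote the standard local theory; see \cite{HL,FLL,FJLL1,FJLL2}. Its proof uses only $\beta>1$ and an upper bound for $\rho$. The force is a lower-order term in it, as noted in \cite[Subsection 2.2]{FLW}. The origin of \eqref{short} is recalled in Remark \ref{Rshort}.

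\begin{lemma}\label{Lloc}
Under \eqref{data} there is a unique strong solution on a maximal interval $[0,T^*)$. For $T<T^*$ it satisfies
\begin{gather*}
\rho\in C([0,T];W^{1,q}),\quad \rho u\in C([0,T];L^2),\quad u\in L^\infty(0,T;H^1)\cap L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,u\in L^2(0,T;W^{2,q}),\quad \sqrt t\,u_t\in L^2(0,T;H^1),\quad\sqrt\rho\,u_t\in L^2(0,T;L^2).
\end{gather*}
If $\rho$ is bounded on $[0,T^*)$, then $T^*=\infty$. Moreover, there is $t_*\in(0,1]$, uniform over \eqref{data}, such that $t_*<T^*$ and
\begin{equation}\label{short}
\sup_{0<t\le t_*}\big(\|\rho\|_\infty+\|u\|_{H^1}+t\|\sqrt\rho\,\dot u\|_2^2\big)+\int_0^{t_*}\big(\|\sqrt\rho\,\dot u\|_2^2+t\|\dot u\|_{H^1}^2\big)dt\le C .
\end{equation}
\end{lemma}

Throughout we write
\begin{gather*}
\sigma=\rho-\rho_s,\qquad\omega=\rot u,\qquad F=\nu\dv u-P,\qquad G=F+P_s,\\
A=\|u\|_{H^1},\qquad Q=\Q_\rho(u,u),\qquad E=\int\Big(\frac12\rho|u|^2+\frac{P-P_s-P'(\rho_s)\sigma}{\gamma-1}\Big).
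\end{gather*}
In Case 1 put $U=0$. In Case 2 put $U=m^{-1}\int\rho u$; then $mU'=\int\sigma\nabla f$, and hence $U\perp\cS$ at all times.

The continuity equation gives
\begin{equation}\label{ode}
D_t\theta(\rho)+P=-F\quad\text{where }\rho>0 .
\end{equation}
The momentum equation states that, for $\phi\in V$,
\begin{equation}\label{W}
\int(F\dv\phi+\mu\omega\rot\phi)+\mu\int_\pO Ku\cdot\phi\,dS=\int\rho(\nabla f-\dot u)\cdot\phi .
\end{equation}
Since $\nabla P_s=\rho_s\nabla f$, the pair $(G,u)$ satisfies \eqref{CR} with $g=\sigma\nabla f-\rho\dot u$. Equivalently,
\begin{equation}\label{W2}
\Q_\rho(u,\phi)=\int\big((P-P_s)\dv\phi+(\sigma\nabla f-\rho\dot u)\cdot\phi\big).
\end{equation}
The energy identity is $E'+Q=0$, so that
\begin{equation}\label{en}
\sup_{t<T^*}\int(\rho|u|^2+\rho^\gamma)+\int_0^{T^*}Q\,dt\le C.
\end{equation}
By Lemma \ref{Lell}, \eqref{en} and Poincar\'e's inequality,
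\begin{equation}\label{poin}
\|u-U\|_{H^1}^2\le CQ,\qquad |U|^2\le CE,\qquad \|v\|_{H^1}^2\le C\Big(\Q_\rho(v,v)+\int\rho|v|^2\Big)\quad(v\in V).
\end{equation}

\begin{lemma}\label{Lstat}
Let $0\le\varrho\in L^\infty$ have mass $m$ and satisfy $\nabla P(\varrho)=\varrho(\nabla f-e)$ for a constant vector $e$, with $e=0$ in Case 1. Then $e=0$ and $\varrho=\rho_s$.
\end{lemma}
\begin{proof}
The function $w=f-h(\varrho)$ is continuous on $\overline\Omega$, and $\nabla w=e$ where $\varrho>0$. By \eqref{mass}, $\min w<\min f$. Hence $\varrho>0$ near each minimum point of $w$, and $w$ is affine there. This forces $e=0$, so the set of minimum points is open and closed. Thus $w$ is constant.
\end{proof}

\section{Rough estimates}
\subsection{The equation of the acceleration}\label{S31}
Let $\Gamma\phi=(\phi\cdot(u\cdot\nabla)n)\,n$ and $\D\phi=D_t\phi+\Gamma\phi$. We also write $\hat\phi=\phi\cdot n^\bot$, $\partial_\bot=n^\bot\cdot\nabla$ and $[\phi]=|\phi|+|\nabla\phi|$. If $\phi$ is tangent to $\pO$, then so is $\D\phi$, and $\D\phi\cdot n^\bot=\hat\phi_t+\hat u\,\partial_\bot\hat\phi$ on $\pO$. Following \cite{FJLL1}, we work with the tangential acceleration
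\[
a=\D u=\dot u+\Gamma u\in V,\qquad B=\|\sqrt\rho\,a\|_2 .
\]
We have $\dv\D\phi=D_t\dv\phi+O([u][\phi])$, and the same holds for $\rot$. Together with the continuity equation, this gives
\begin{equation}\label{ids}
\begin{gathered}
D_tF=\nu\dv a+O(\nu[u]^2+P[u]),\qquad D_t\omega=\rot a+O([u]^2),\\
(1/\nu)_t+\dv(u/\nu)=O([u]/\nu).
\end{gathered}
\end{equation}
In this subsection and the next, $R\ge3$ is an upper bound for $\rho$ on an interval $[0,T]$ with $T<T^*$, and constants do not depend on $R$. The following two lemmas are versions of Hoff's estimates \cite{Ho}.

\begin{lemma}\label{La}
For almost every $t\in(0,T)$ and all $\phi\in V$,
\begin{equation}\label{aeq}
\langle(\rho a)_t,\phi\rangle-\int\rho a\cdot(u\cdot\nabla)\phi+\Q_\rho(a,\phi)=\mathcal R(\phi),
\end{equation}
where
\[
|\mathcal R(\phi)|\le CR^{\beta+\gamma}\int(1+[u])[u][\phi]+C\int\rho|u|\big(|a|+|u|^2+[\nabla f]\big)|\phi| .
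\]
\end{lemma}
\begin{proof}
By density we may take $\phi\in V\cap H^2$, independent of $t$. In \eqref{W} write $\dot u-\nabla f=a-g$ with $g=\Gamma u+\nabla f$. To each term $I(\phi)$ of \eqref{W} we apply the operation $\frac d{dt}I(\phi)-I(\D\phi)$. The results are
\begin{align*}
\int\rho a\cdot\phi&\ \longmapsto\ \langle(\rho a)_t,\phi\rangle-\int\rho a\cdot\big((u\cdot\nabla)\phi+\Gamma\phi\big),\\
\int\rho g\cdot\phi&\ \longmapsto\ \int\rho\,(D_tg\cdot\phi-g\cdot\Gamma\phi),\\
\int F\dv\phi&\ \longmapsto\ \int D_tF\dv\phi+O\Big(\int|F|[u][\phi]\Big),\\
\int_\pO K\hat u\hat\phi\,dS&\ \longmapsto\ \int_\pO\big(K\hat a\hat\phi+\hat u\hat\phi\,\partial_\bot(K\hat u)\big)dS .
\end{align*}
The term with $\omega$ behaves like the term with $F$. We have $|D_tg|\le C|u|(|a|+|u|^2+|\nabla^2f|)$. As in \cite{CL}, Stokes' formula gives
\[
\Big|\int_\pO\hat u\hat\phi\,\partial_\bot(K\hat u)\,dS\Big|=\Big|\int\nabla(\hat u\hat\phi)\cdot\nabla^\bot(K\hat u)\Big|\le C\int[u]^2[\phi].
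\]
Inserting \eqref{ids} finishes the proof.
\end{proof}

Put $\Lambda=1+R^{\gamma-\beta}$, $l=4\beta+6\gamma$, and
\[
Y=\Lambda+\int\Big(\frac{F^2}\nu+\mu\omega^2\Big)+\mu\int_\pO K|u|^2dS,\qquad Z=Y^2+B^2,\qquad\M=\|F\|_\infty+\|\omega\|_\infty .
\]
By \eqref{en}, $\int P^2/\nu\le C\Lambda$. Hence $Y$ is comparable to $\Lambda+Q$, and $A^2\le CY$. Since $\|\rho\|_\gamma\le C$, we also have $\|\sqrt\rho\,(\Gamma u+\nabla f)\|_2\le CY$. Lemma \ref{Lell} and the inequality $\|g\|_4^2\le C\|g\|_2\|g\|_{H^1}$ now give
\begin{equation}\label{basic}
\|(F,\omega)\|_2^2\le CR^\beta Y,\qquad\|\nabla(F,\omega)\|_2^2\le CRZ,\qquad\|u\|_{W^{1,4}}^4\le CR^{2\beta+4\gamma}YZ .
\end{equation}

\begin{lemma}\label{LH}
On $(0,T)$,
\begin{gather}
Y'+B^2\le C\M Y+CY^2,\label{H1}\\
(B^2)'+c\|a\|_{H^1}^2\le CB^2+CR^{2\beta+2\gamma}\big(A^2+A^6+A^2B^2+\|u\|_{W^{1,4}}^4\big)\le CR^lYZ .\label{H2}
\end{gather}
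\end{lemma}
\begin{proof}
Take $\phi=a$ in \eqref{W}. The right side is at most $-B^2+CBY$. By \eqref{ids},
\[
\int(F\dv a+\mu\omega\rot a)=\frac12\frac d{dt}\int\Big(\frac{F^2}\nu+\mu\omega^2\Big)+O\Big(\M\int\Big([u]^2+\frac{P+|F|}\nu[u]\Big)\Big),
\]
and the error is $O(\M Y)$. On the boundary,
\[
\int_\pO K\hat u\hat a\,dS=\frac12\frac d{dt}\int_\pO K\hat u^2dS-\frac13\int_\pO\hat u^3\partial_\bot K\,dS,
\]
and the last term is $O(Y^{3/2})$. This proves \eqref{H1}.

Next take $\phi=a$ in \eqref{aeq}. Locally in $t>0$ we have $a\in L^2_tV$, $(\rho a)_t\in L^2_tV'$ and $\rho_t\in L_t^\infty L^q$, so the first two terms add up to $\frac12(B^2)'$. The first inequality in \eqref{H2} follows from \eqref{poin} and the inequalities of H\"older, Sobolev and Young. The second follows from \eqref{basic}.
\end{proof}

When $R$ and $Y$ are bounded, Lemmas \ref{Lell} and \ref{Llog} give
\begin{equation}\label{M34}
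\|(F,\omega)\|_{W^{1,3}}\le C(1+\|a\|_{H^1}),\qquad\M\le C(1+\|a\|_{H^1})^{3/4}.
\end{equation}

\begin{remark}\label{Rshort}
These inequalities contain \eqref{short} for the smooth approximate solutions of the local theory. Let $I(t)=\int_0^ts\|a\|_{H^1}^2ds$. As long as $t\le1$, $\rho\le2M+3$ and $Y\le Y(0)+1$, \eqref{M34} gives $\int_0^t\M\,ds\le Ct^{1/4}(1+I)^{3/8}$. Also, \eqref{H1}--\eqref{H2} give $\int_0^tB^2ds+tB^2+I\le C+C\int_0^t\M\,ds$. Hence $I\le C$ and $\int_0^t\M\,ds\le Ct^{1/4}$. By \eqref{ode} and \eqref{H1}, the assumed bounds persist for a fixed time.
\end{remark}

\subsection{Uniform upper bound of density}\label{S32}
\begin{proposition}\label{Pbd}
The solution is global, $\rho\le C$, and $\int_0^1\|\dv u\|_\infty dt\le C$. For $t\ge1$ and $r<\infty$,
\begin{equation}\label{bd}
B+\|(F,\omega)\|_{H^1}+\int_t^{t+1}\|a\|_{H^1}^2ds\le C,\qquad\|u\|_{W^{1,r}}\le C_r .
\end{equation}
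\end{proposition}
\begin{proof}
\textit{Step 1: a logarithmic bound for $\M$.} We truncate $a$, in the spirit of Desjardins \cite{De}. Let
\[
\eta=1+\frac{\|a\|_{H^1}}{\sqrt{YZ}},\qquad r=4\log(e\eta^2Y),\qquad H=eC_1\eta\sqrt{rYZ}.
\]
Then $\|a\|_r\le H/e$ and $H^2e^{-r}\le CZ$. Separating the sets $\{|a|\le H\}$ and $\{|a|>H\}$, we get
\[
\int\rho|a|^3\le HB^2+RH^3e^{-r}\le CRHZ .
\]
With \eqref{e1} and \eqref{basic}, this gives
\[
\|\nabla(F,\omega)\|_3^3\le C\ell_2^{-1}Z^{3/2},\qquad\text{where }\ \ell_2^{-1}=R^l\eta^2\sqrt Y\log(eY).
\]
Let $\ell_1=\min\{1,R^{\beta/2}Y^{-1/2}\}$. If $\ell_1<1$, then $\ell_1^{-1}\|(F,\omega)\|_2\le CY$. If $\ell_1=1$, then $\|(F,\omega)\|_2\le C|\bar F|+C\sqrt{RZ}$ by Poincar\'e's inequality. In both cases Lemma \ref{Llog} yields
\[
\M\le C|\bar F|+C\sqrt{RZ}\,\log^{1/2}\big(R\eta\log(eY)\big).
\]
Since $\int\nu\le CR^{\beta-1}$, we have $|\bar F|\le C+CR^{\beta-1}Q$. Define
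\[
L=\log(Y/\Lambda)+R^{-l}\log(Z/\Lambda^2),
\]
in which both terms are nonnegative. Apply Young's inequality, and then use $\log x\le(l+2)\log R+R^{-l-2}x$ for $x=\eta$ and for $x=\log(eY)$. Note that $Y\eta\le2Y+2\|a\|_{H^1}^2/Z$ and $\log(eY)\le C\log R+L$. For every $\eps>0$ we obtain
\begin{equation}\label{Mb}
\M\le\eps\frac ZY+CR^{\beta-1}Q+C_\eps\Big(YR\log R+R^{-l-1}\frac{\|a\|_{H^1}^2}Z+R^{-1}YL\Big).
\end{equation}

\textit{Step 2: integration in time.} Lemma \ref{LH} gives
\[
L'+\frac ZY+cR^{-l}\frac{\|a\|_{H^1}^2}Z\le C\M+CY .
\]
Moreover, $\Lambda L\le2\Lambda\log(Y/\Lambda)+\Lambda\log(Z/(Y\Lambda))\le3Z/Y$. We insert \eqref{Mb} with a small fixed $\eps$, use $Y\le C(\Lambda+Q)$, and take $R$ large. With $S_R=R\log R+R^{\beta-1}$, the result is
\[
L'+c\Lambda L+\M\le C\Lambda R\log R+CS_RQ+CQL .
\]
By \eqref{short}, $L(t_*)\le C$. Gronwall's inequality and \eqref{en} therefore give $L\le CS_R$ on $[t_*,T]$, and then
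\begin{equation}\label{intM}
\int_{t_1}^{t_2}\M\,dt\le CS_R+C\Lambda R\log R\,(t_2-t_1),\qquad t_*\le t_1\le t_2\le T .
\end{equation}

Suppose that $\rho$ first reaches the value $R$ at time $T$. If $R$ is large, then along some particle path $\rho$ increases from $R/2$ at a time $t_1\ge t_*$ to $R$ at time $T$, and stays above $R/2$ in between. By \eqref{ode},
\[
cR^\beta+(R/2)^\gamma(T-t_1)\le\int_{t_1}^T\M\,dt .
\]
Since $\beta>1$ and $\gamma>1$, we have $S_R=o(R^\beta)$ and $\Lambda R\log R=o(R^\gamma)$. This contradicts \eqref{intM} for a fixed large $R$.

Hence $\rho\le C$, $T^*=\infty$, and $L\le C$ for $t\ge t_*$. The remaining claims follow from \eqref{basic}, \eqref{H2}, \eqref{M34}, \eqref{short} and Lemma \ref{Lell}.
\end{proof}

From now on, $E$ is comparable to $\int(\rho|u|^2+\sigma^2)$, and
\begin{equation}\label{taylor}
|\nu(\rho)-\nu(\rho_s)|\le C|\sigma|,\qquad|P-P_s-P'(\rho_s)\sigma|\le C\sigma^2 .
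\end{equation}
Applying Lemma \ref{Lell} to \eqref{W2} also gives
\begin{equation}\label{up}
\|u\|_{W^{1,p}}\le C\big(\|\rho\dot u\|_{-1,p}+\|\sigma\|_p+|U|\big),\qquad1<p<\infty .
\end{equation}

\subsection{Application: decay at an unspecified rate}
\begin{proposition}\label{Prough}
For $t\ge0$ we have $E(t)\le CE(0)e^{-ct}$. For $t\ge1$,
\begin{equation}\label{rough}
A+\|u\|_\infty\le Ce^{-ct},\qquad\|(G,\omega)\|_\infty\le Ce^{-ct}(1+\|a\|_{H^1}).
\end{equation}
\end{proposition}
\begin{proof}
\textit{Step 1: $E(t)\to0$ uniformly over \eqref{data}.} Suppose not. By \eqref{en} and the monotonicity of $E$, there are solutions $(\rho_j,u_j)$ and unit time intervals in $[1,\infty)$ on which $E_j\ge c$ and $\int Q_j\,dt\to0$. Shift these intervals to $(0,1)$.

The functions $U_j$ are uniformly Lipschitz, and $u_j-U_j\to0$ in $L^2_tH^1$. The fluxes $F_j$ are bounded in $L^\infty_tH^1$, $P_j+F_j\to0$ in $L^2_tL^2$, and $\partial_tP_j$ is bounded in $L_t^\infty(H^1)'$. Along a subsequence, therefore, $U_j\to U$ uniformly and $\rho_j\to\varrho$ in $L^2_tL^2$. The limits satisfy
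\[
\varrho_t+U\cdot\nabla\varrho=0,\qquad\nabla P(\varrho)=\varrho(\nabla f-U').
\]
Lemma \ref{Lstat} gives $\varrho=\rho_s$. Then $U\cdot\nabla\rho_s=0$, so $U\in\cS\cap\cS^\perp=\{0\}$. Thus $\int_0^1E_j\,dt\to0$, a contradiction.

\textit{Step 2: a Lyapunov functional.} By Step 1, $\|\sigma\|_2$ is as small as we wish after a uniform time. Let $\Delta\psi=\sigma$ with $n\cdot\nabla\psi=0$ on $\pO$. Put $\phi=\rho_s^{-1}\nabla\psi$; the weight $\rho_s^{-1}$ is taken from \cite{HLX,FLW}. Then $\|\phi\|_{H^1}\le C\|\sigma\|_2$ and $\|\phi_t\|_2\le CA$. Define
\[
I_1=\int\rho(u-U)\cdot\phi,\qquad I_2=U\cdot\int\sigma\nabla f .
\]
Both are $O(E)$. By \eqref{W2},
\begin{align*}
I_1'={}&\int\frac{(P-P_s)\sigma}{\rho_s}-\int\big(P-P_s-P'(\rho_s)\sigma\big)\,\phi\cdot\nabla\log\rho_s\\
&-\Q_\rho(u,\phi)-U'\cdot\int\rho\phi+\int\rho(u-U)\cdot D_t\phi .
\end{align*}
The first term is at least $c\|\sigma\|_2^2$. The second is bounded by $C\|\sigma^2\|_{3/2}\|\phi\|_6\le C\|\sigma\|_2^{7/3}$. In Case 2 we have $\int\rho_s\phi=0$, so the fourth term is $O(\|\sigma\|_2^3)$. The last term is $O(\sqrt QA)$ by \eqref{poin}. Hence
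\[
I_1'\ge c\|\sigma\|_2^2-CQ-C\sqrt Q\,|U| .
\]
In Case 2, since $U\perp\cS$,
\[
\int\rho_s\,U\cdot\nabla^2f\,U=-\int\frac{(U\cdot\nabla f)^2}{h'(\rho_s)}\le-c|U|^2 .
\]
Consequently,
\[
I_2'=m|U'|^2+\int\rho\,U\cdot\nabla^2f\,u\le C\|\sigma\|_2^2+CQ-c|U|^2 .
\]
For a small fixed $\delta>0$, the functional $E-\delta I_1+\delta^{3/2}I_2$ is therefore comparable to $E$. Its derivative is at most $-c(Q+\|\sigma\|_2^2+|U|^2)\le-cE$. This proves the first claim.

Finally, \eqref{W2} with $\phi=u$ and \eqref{bd} give $Q\le C\sqrt E$. Interpolation with \eqref{bd} and \eqref{M34} yields \eqref{rough}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
We treat two classes of data at once. For the class \eqref{data}, put $\alpha=\kappa$. For its subclass with $\rho_0\ge1/M$, put $\alpha=\infty$.

\subsection{Splitting of the density}
Let $X(y,t)$ be the flow of $u$ with $X(y,0)=y$, and let $J(y,t)$ be its Jacobian. By \eqref{rough}, $X(\cdot,t)$ converges uniformly and exponentially to a continuous map $X_\infty$ of $\overline\Omega$ onto itself. For $t\ge1$, define $\tilde\rho>0$ along particle paths by
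\begin{equation}\label{virt}
D_t\theta(\tilde\rho)+P(\tilde\rho)=-F,\qquad\tilde\rho(\cdot,1)=\rho_s .
\end{equation}
We split
\[
\sigma=\tilde\sigma+b,\qquad\tilde\sigma=\tilde\rho-\rho_s,\qquad b=\rho-\tilde\rho .
\]

\begin{lemma}\label{Lsplit}
For $t\ge1$ we have $c\le\tilde\rho\le C$ and $|\tilde\sigma|+\sigma_+\le Ce^{-ct}$. For $1\le p<\infty$ and $1\le t_1\le t$,
\begin{align}
\|b(t)\|_p&\le Ce^{-\min\{k_0,\,\alpha/p\}t},\label{b}\\
\|\tilde\sigma(t)\|_p&\le Ce^{-k_0(t-t_1)}\|\tilde\sigma(t_1)\|_p+C\int_{t_1}^te^{-k_0(t-s)}\big(\|G\|_p+\||u||\nabla f|\|_p\big)ds .\label{Z}
\end{align}
\end{lemma}
\begin{proof}
Fix $y$ and put $\rho_\infty=\rho_s(X_\infty(y))$. Since $P_s$ is H\"older continuous, \eqref{rough} and \eqref{bd} show that along the path of $y$,
\[
-F=P(\rho_\infty)+\eps(t),\qquad\int_t^\infty|\eps|\,ds\le Ce^{-ct}\quad(t\ge1).
\]
Both $\tilde\rho$ and $\rho$ solve
\[
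\theta(r)'+P(r)=P(\rho_\infty)+\eps(t),
\]
unless $\rho$ vanishes on the whole path.

Suppose that a solution $r$ lies in a fixed compact subset of $(0,\infty)$ at a time $\tau\ge1$. Since $|\theta(r)-\theta(\rho_\infty)|'\le|\eps|$, it stays in such a set afterwards. The equation then gives $|r-\rho_\infty|\le Ce^{-c(t-\tau)}$. For two such solutions,
\[
(\theta(r_1)-\theta(r_2))'=-k(r_*)(\theta(r_1)-\theta(r_2))
\]
with $r_*$ between $r_1$ and $r_2$. Here $k(r_*)\ge k_0-Ce^{-c(t-\tau)}$, so
\begin{equation}\label{two}
|r_1-r_2|\le Ce^{-k_0(t-\tau)} .
\end{equation}
Taking $\tau=1$ gives the pointwise bounds for $\tilde\rho$. If $\rho_0\ge1/M$, then $\rho(\cdot,1)\ge c$ by Proposition \ref{Pbd}. In that case \eqref{two} gives $\|b\|_\infty\le Ce^{-k_0t}$, which proves \eqref{b} for $\alpha=\infty$.

In general, let $\tau=\tau(y)\in[1,\infty]$ be the first time $t\ge1$ at which $\rho\ge\frac12\min\rho_s$ on the path. If $\tau>1$, then $\rho\le\tilde\rho$ on the path, by comparison. If $\tau=1$, then \eqref{two} applies. Thus $\sigma_+\le Ce^{-ct}$.

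Before time $\tau$, either $\rho\equiv0$ or $\theta(\rho)'\ge c-|\eps|$. So $\rho(s)\le Ce^{-c(t-s)}$ for $1\le s\le t\le\tau$, and hence $\int_1^tP\,ds\le C$. Now
\[
2\mu(\log J)'=2\mu\dv u=F+P+(\rho^\beta/\beta)',
\]
and $c\le J(y,1)\le C$. It follows that
\begin{equation}\label{jac}
c\le J(y,t)\exp\Big(\frac{P_s(X_\infty(y))}{2\mu}\,t\Big)\le C,\qquad1\le t\le\tau(y).
\end{equation}
After time $\tau$, we have $J(y,t)/J(y,\tau)=\rho(\tau)/\rho(t)\le C$, and \eqref{two} applies. Hence, on every path,
\[
|b|^pJ\le Ce^{-\kappa\min\{t,\tau\}}e^{-pk_0(t-\tau)_+}\le Ce^{-\min\{\kappa,\,pk_0\}t}.
\]
Integration in $y$ proves \eqref{b} for $\alpha=\kappa$.

Finally, $z=\theta(\tilde\rho)-\theta(\rho_s)$ is comparable to $\tilde\sigma$ and solves
\[
D_tz+\tilde kz=-G-u\cdot\nabla\theta(\rho_s),\qquad\tilde k\ge k_0-Ce^{-ct}.
\]
Also $\dv u\le C(\|G\|_\infty+\|\sigma_+\|_\infty)$, and this bound is integrable on $[1,\infty)$. The $L^p$ estimate for this transport equation is \eqref{Z}.
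\end{proof}

\subsection{Identification of the exponent}
The next proposition is the main step. Its exponent involves $\alpha$, and not $\alpha/2$.

\begin{proposition}\label{Pcore}
For every $0<\xi<\min\{\xi_*,\alpha\}$ and $t\ge1$,
\[
\|\tilde\sigma\|_2+\|\rho\dot u\|_{-1,2}+|U|+\Big(\int_t^{t+1}B^2ds\Big)^{1/2}\le Ce^{-\xi t}.
\]
\end{proposition}
\begin{proof}
Fix $p_0\in(1,2)$ with $\xi<\alpha/p_0$, and put $r=2p_0'$. Since $\xi<k_0$, \eqref{b} gives
\begin{equation}\label{bsmall}
e^{\xi t}\|b(t)\|_{p_0}\to0\quad\text{as }t\to\infty,\text{ uniformly over the class}.
\end{equation}
It suffices to consider $t\ge t_0$, with $t_0$ large and uniform.

\textit{Step 1: a norm that is insensitive to the vacuum.} At each time, define $w\in V$ by
\[
\Q_\rho(w,\phi)+\int\rho w\cdot\phi=\int\rho a\cdot\phi\quad(\phi\in V),
\]
and put $E_1=\int\rho a\cdot w$. By \eqref{poin}, $E_1$ is comparable to $\|\rho a\|_{-1,2}^2$. By Lemma \ref{Lell},
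\begin{equation}\label{wreg}
\|w\|_{W^{1,r}}+\|\nu\dv w\|_{H^1}\le CB .
\end{equation}
Set
\begin{align*}
N&=\|\tilde\sigma\|_2+\sqrt{E_1}+|U|+e^{-\xi t},\\
W&=\|\rho\dot u\|_{-1,2}+\|\sigma\nabla f\|_{-1,2}+\||u||\nabla f|\|_2+\|u\|_{L^{p_0}(\pO)}+|\bar G|+|U| .
\end{align*}
We have $\|\rho a-\rho\dot u\|_{-1,2}\le CA\|u\|_{W^{1,p_0}}$, and $A$ is small. So \eqref{up}, \eqref{bsmall}, \eqref{e0} and the Sobolev and trace theorems give
\begin{equation}\label{NW}
\begin{gathered}
\|\sigma\|_{p_0}+\|u\|_{W^{1,p_0}}+W\le CN,\qquad\|(G,\omega)\|_2\le CW,\\
N\le C\big(\|\tilde\sigma\|_2+W+e^{-\xi t}\big).
\end{gathered}
\end{equation}

\textit{Step 2: bounded growth of $N$.} Locally in time we have $\rho_t,\nu_t\in L^\infty_tL^q$ and $(\rho a)_t\in L^2_tV'$. So the equation for $w$ may be differentiated, and
\[
E_1'=2\langle(\rho a)_t,w\rangle+\int(1/\nu)_t(\nu\dv w)^2-\int\rho_t|w|^2 .
\]
By \eqref{ids}, an integration by parts and \eqref{wreg}, the last two terms are $O(AB^2)$. For the first term we use \eqref{aeq}. The definition of $w$ gives $\Q_\rho(a,w)=B^2-E_1$, and the convective term is $O(AB^2)$. By \eqref{bd}, \eqref{wreg} and \eqref{NW},
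\[
|\mathcal R(w)|\le C\|u\|_{W^{1,p_0}}\big(1+\|u\|_{W^{1,r}}\big)\|w\|_{W^{1,r}}+C\|u\|_2\|w\|_\infty\le CNB .
\]
Therefore $E_1'+B^2\le CN^2$. We combine this with $|U'|\le CN$ and with \eqref{Z} for $p=2$. Gronwall's inequality gives, for each $T>0$,
\begin{equation}\label{grow}
\sup_{t\le s\le t+T}N(s)^2+\int_t^{t+T}B^2ds\le C_TN(t)^2 .
\end{equation}

\textit{Step 3: comparison with the linear flow.} We claim that there is $C_0$ with the following property. For every $T\ge2$, every sequence of solutions in the class, and every sequence $t_j\to\infty$,
\begin{equation}\label{claim}
\limsup_{j\to\infty}\frac{N(t_j+T)}{N(t_j)}\le C_0e^{-\xi T},
\end{equation}
where the $j$-th quotient refers to the $j$-th solution.

For $g=\sigma,\tilde\sigma,b,u,G,\omega,\rho u,\rho\dot u,\rho a,W,N$, write
\[
g_j(s)=g(t_j+s)/N(t_j),\qquad0\le s\le T .
\]
By \eqref{NW} and \eqref{grow}, uniformly in $s$, the functions $\tilde\sigma_j,G_j,\omega_j$ are bounded in $L^2$, $u_j$ is bounded in $W^{1,p_0}$, and $(\rho\dot u)_j$ is bounded in $V'$. At $s=0$ these bounds do not depend on $T$. By \eqref{bsmall}, $b_j\to0$ in $L^{p_0}$.

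The unscaled $\sigma$ and $u$ tend to zero in $L^r$, by Propositions \ref{Pbd} and \ref{Prough}. H\"older's inequality then shows that the terms
\[
\sigma u,\qquad\rho u\otimes u,\qquad(\nu(\rho)-\nu(\rho_s))\dv u,\qquad P-P_s-P'(\rho_s)\sigma,
\]
divided by $N(t_j)$, tend to zero in $L^{r'}$, uniformly in $s$.

By the equations, $\int\sigma_j\psi$ and $\int(\rho u)_j\cdot\phi$ are uniformly Lipschitz in $s$, for smooth $\psi$ and for $\phi\in V_r$. Hence, along a subsequence and for every $s$,
\[
\sigma_j(s)\rightharpoonup\varsigma(s)\ \text{ in }L^{p_0},\qquad u_j(s)\rightharpoonup v(s)\ \text{ in }W^{1,p_0}.
\]
The bounds on $\tilde\sigma_j$, $G_j$ and $\omega_j$ show that $\varsigma$, $\nu(\rho_s)\dv v-P'(\rho_s)\varsigma$ and $\rot v$ are bounded in $L^2$. Thus $(\varsigma,v)\in L^\infty(0,T;L^2\times V)$. Since
\[
h'(\rho_s)\dv(\rho_s\phi)=P'(\rho_s)\dv\phi+\nabla f\cdot\phi,
\]
this pair solves \eqref{lin}. Its initial value is bounded in $L^2$ independently of $T$. Lemma \ref{Llin} gives
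\begin{equation}\label{limdec}
\|\varsigma\|_2+\|v\|_{H^1}+\|\rho_s\partial_sv\|_{-1,2}\le C(1+s^{-1/2})e^{-\xi s},
\end{equation}
with $C$ independent of $T$.

Next we show that $W_j$ converges in $L^2(0,T)$. By \eqref{W2}, $(\rho\dot u)_j(s)\rightharpoonup\rho_s\partial_sv(s)$ in $V'$ for almost every $s$. The sequence $(\rho a)_j$ is bounded in $L^2_sL^2$ by \eqref{grow}, and it differs from $(\rho\dot u)_j$ by $o(1)$ in $L^\infty_sV'$. As $L^2\subset V'$ is compact, $(\rho\dot u)_j$ converges strongly in $L^2_sV'$.

The other five terms of $W_j$ are bounded and converge at each $s$. Indeed, they are means of weakly convergent functions, or norms of compact operators applied to $(\sigma_j,u_j)\in L^{p_0}\times W^{1,p_0}$. The limit of $W_j$ is thus bounded by a constant times the right side of \eqref{limdec}.

Insert this into \eqref{Z} with $p=2$ and $t_1=t_j$. Since $\xi<k_0$,
\[
\limsup_{j\to\infty}\ \sup_{T-1\le s\le T}\|\tilde\sigma_j(s)\|_2\le Ce^{-\xi T}.
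\]
The last inequality of \eqref{NW} and the bound $N(t_j)\ge e^{-\xi t_j}$ now give
\[
\limsup_{j\to\infty}\int_{T-1}^TN_j\,ds\le Ce^{-\xi T}.
\]
By \eqref{grow} on unit intervals, $N_j(T)\le C\int_{T-1}^TN_j\,ds$. This proves \eqref{claim}.

\textit{Step 4: iteration.} Given $\xi'<\xi$, choose $T$ with $C_0e^{-\xi T}<e^{-\xi'T}$. By \eqref{claim}, $N(t+T)\le e^{-\xi'T}N(t)$ for all solutions in the class and all $t$ beyond a uniform time. Since $N$ is bounded, $N\le Ce^{-\xi't}$. Now use \eqref{NW} and \eqref{grow}. As $\xi$ and $\xi'$ were arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Global existence and 1) are contained in Proposition \ref{Pbd}.

Let $1<p\le2$. By \eqref{up} and Proposition \ref{Pcore},
\begin{equation}\label{fin1}
\|\sigma\|_p+\|u\|_{W^{1,p}}\le Ce^{-\xi t}+C\|b\|_p\qquad\text{for all }\xi<\min\{\xi_*,\alpha\}.
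\end{equation}
In particular, by \eqref{b}, $A+\|\sigma\|_2\le Ce^{-\xi t}$ for all $\xi<\min\{\xi_*,\alpha/2\}$.

Interpolation with the bounds of Proposition \ref{Pbd} gives, for small $\eps>0$,
\[
\|u\|_{W^{1,4}}^4\le C_\eps A^{2-\eps},\qquad\|\sigma\nabla f\|_2\le C_\eps\|\sigma\|_2^{1-\eps}.
\]
Integrate the first inequality of \eqref{H2}, starting from a time in $[t-1,t]$ at which $B^2$ does not exceed its mean over that interval. With Proposition \ref{Pcore} and \eqref{e1}, we get
\begin{equation}\label{fin2}
B+\|G\|_{H^1}+\Big(\int_t^{t+1}\|a\|_{H^1}^2ds\Big)^{1/2}\le Ce^{-\xi t}\qquad\text{for all }\xi<\min\{\xi_*,\alpha/2\}.
\end{equation}

Now let $p>2$. By \eqref{Z} and \eqref{fin2}, $\|\tilde\sigma\|_p\le Ce^{-\xi t}$ for the same values of $\xi$. Hence \eqref{up} gives
\begin{equation}\label{fin3}
\|\sigma\|_p+\|u\|_{W^{1,p}}\le Ce^{-\xi t}+C\|b\|_p\qquad\text{for all }\xi<\min\{\xi_*,\alpha/2\}.
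\end{equation}

Inserting \eqref{b} into \eqref{fin1} and \eqref{fin3} proves \eqref{main} for $p>1$ and $\xi<\min\{\xi_*,\alpha/p\}$. The case $p=1$ follows by taking $p$ close to $1$. This gives 3) and the first part of 2).

Finally, let $p>\max\{1,\kappa/\xi_*\}$. Then $\xi=\kappa/p$ is admissible in \eqref{fin1} if $p\le2$, and in \eqref{fin3} if $p>2$. Also $\|b\|_p\le Ce^{-\kappa t/p}$. This proves the endpoint statement.
\end{proof}

\section{Proof of Theorem \ref{T3}}
Theorem \ref{T3} follows from the three propositions below, one for each mechanism that can limit the rate. Constants may now depend on the solution, unless stated otherwise.

\subsection{Solutions with vacuum}
\begin{proposition}
For every $\eps>0$ there is a smooth $\rho_0\ge0$ of mass $m$ such that the solution with $u_0=0$ satisfies $\|\sigma(t)\|_p^p\ge ce^{-(\kappa+\eps)t}$.
\end{proposition}
\begin{proof}
Choose a closed disc $O\subset\Omega$ on which $P_s<2\mu(\kappa+\eps)$. Let $\rho_0$ be a finite sum of smooth bumps, each of mass less than $\frac12\int_O\rho_s$. We take the bumps positive exactly on open discs $D_i$ whose closures are disjoint and lie in $\Omega$. Put $\Sigma=\overline\Omega\setminus\bigcup D_i$.

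The sets $X(D_i,t)$ are open and disjoint, and each keeps its mass. For large $t$ we have $\int_O\rho>\frac12\int_O\rho_s$, so none of them contains $O$. As $O$ is connected, it meets $X(\Sigma,t)$. By compactness, $X_\infty(y_0)\in O$ for some $y_0\in\Sigma$.

The map $X_\infty$ is continuous, and $\Sigma$ is the closure of its interior. Hence $P_s(X_\infty(y))<2\mu(\kappa+\eps)$ on a subset of $\Sigma$ of positive measure. On $\Sigma$ we have $\tau=\infty$, so \eqref{jac} gives $|\{\rho(t)=0\}|\ge ce^{-(\kappa+\eps)t}$. On this set $|\sigma|\ge\min\rho_s$.
\end{proof}

\subsection{Solutions without vacuum}
\begin{proposition}
If $\xi_*<k_0$, there is a solution with $\rho_0=\rho_s$ and $\|\sigma(t)\|_1+\|u(t)\|_1\ge ce^{-\xi_*t}$.
\end{proposition}
\begin{proof}
By Lemma \ref{Llin} there is an eigenvalue $\zeta\ne0$ with $\operatorname{Re}\zeta=-\xi_*$. Let $(\varsigma,v)$ be an eigenvector; then $v\ne0$. The flux $\mathcal G=\nu(\rho_s)\dv v-P'(\rho_s)\varsigma$ satisfies \eqref{CR} with $g=\varsigma\nabla f-\zeta\rho_sv$. Moreover,
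\[
(\zeta+k(\rho_s))\,\varsigma=-\rho_s\mathcal G/\nu(\rho_s)-v\cdot\nabla\rho_s ,
\]
and $\zeta+k(\rho_s)$ does not vanish. Since $\rho_s\in C^2$, two applications of Lemma \ref{Lell} give $\varsigma,v,\dv v\in W^{1,4}\subset L^\infty$.

Consider
\[
\Phi(t)=\int h'(\rho_s)\,\sigma\varsigma-\int\rho u\cdot v .
\]
We use \eqref{NS} together with the eigenvalue equation tested with $u$. The linear terms in $\Phi'-\zeta\Phi$ cancel, and
\begin{align*}
\Phi'-\zeta\Phi={}&\int\sigma u\cdot\big(\nabla(h'(\rho_s)\varsigma)+\zeta v\big)-\int\rho u\cdot(u\cdot\nabla)v\\
&+\int\big((\nu(\rho)-\nu(\rho_s))\dv u-(P-P_s-P'(\rho_s)\sigma)\big)\dv v .
\end{align*}
By \eqref{taylor} and \eqref{poin}, $|\Phi'-\zeta\Phi|\le C(E+Q)$.

Choose a real $v_0\in C_c^\infty(\Omega)$ with $\int\rho_sv_0\perp\cS$ and $\int\rho_sv_0\cdot v\ne0$. The data $(\rho_s,\eps v_0)$, $0<\eps\le1$, lie in a single class without vacuum. So, with constants independent of $\eps$, Proposition \ref{Prough} and assertion 3) give
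\[
E\le C\eps^2e^{-c_1t},\qquad E\le C_\xi e^{-2\xi t}\quad(\xi<\xi_*).
\]
Take $\vartheta>1/2$ close to $1/2$ and $\xi$ close to $\xi_*$, so that $c_1\vartheta+2(1-\vartheta)\xi>\xi_*$. Interpolating the two bounds and using $Q=-E'$, we obtain
\[
|e^{-\zeta t}\Phi(t)-\Phi(0)|\le C\int_0^\infty e^{\xi_*s}(E+Q)\,ds\le C\eps^{2\vartheta}.
\]
Since $|\Phi(0)|=c\eps$, for small $\eps$ we get $|\Phi(t)|\ge c\eps e^{-\xi_*t}$. It remains to note that $|\Phi|\le C(\|\sigma\|_1+\|u\|_1)$.
\end{proof}

Fix $\vartheta\in(1-2/q,1)$. By Baire's theorem, there are functions in $W^{1,q}$ that are not of class $C^\vartheta$ on any open set. After adding a constant and rescaling, such a function is positive and has mass $m$.

\begin{proposition}
Let $\xi_*=k_0$, and let $\rho_0$ be such a function, with $u_0=0$. Then \eqref{main} fails for $p=1$ and every $\xi>k_0$.
\end{proposition}
\begin{proof}
\textit{Step 1: the flow is uniformly Lipschitz.} By the proof of Lemma \ref{Lsplit}, $c\le\rho\le C$ and $\|\sigma\|_\infty\le Ce^{-ct}$. By \eqref{rough}, the function
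\[
\eps(t)=\|\dv u\|_\infty+\|\omega\|_\infty+A+e^{-t}
\]
satisfies $\|\eps\|_{L^2(t,t+1)}\le Ce^{-ct}$. Put $\ell(t)=\log(e+\|\nabla\rho\|_q)$. The identity $\dv u=(F+P)/\nu$, \eqref{e1} and elliptic regularity give, for $t\ge1$,
\[
\|\nabla^2u\|_q\le C(1+\|a\|_{H^1})(1+\|\nabla\rho\|_q).
\]
The continuity equation then yields $\ell'\le C(1+\|a\|_{H^1}+\|\nabla u\|_\infty)$.

We apply to $v=e^tu$ the Beale--Kato--Majda inequality for tangential fields (see \cite{HL,FLL}),
\[
\|\nabla v\|_\infty\le C(\|\dv v\|_\infty+\|\rot v\|_\infty)\log(e+\|\nabla^2v\|_q)+C\|\nabla v\|_2+C .
\]
It gives $\|\nabla u\|_\infty\le C\eps(t)(t+\ell+\|a\|_{H^1})$. By Gronwall's inequality, $\ell\le Ct$, and therefore $\int_0^\infty\|\nabla u\|_\infty dt<\infty$. Thus $|X(y,t)-X(y',t)|\le C|y-y'|$ and $c\le J\le C$ for all $t$.

\textit{Step 2: faster decay forces regularity of $\rho_0$.} Suppose that \eqref{main} holds for $p=1$ and some $\xi>k_0$. Let
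\[
g=-G-u\cdot\nabla\theta(\rho_s),\qquad r>2/(1-\vartheta).
\]
Then $\|g\|_1\le Ce^{-\xi t}$. By assertion 3), \eqref{fin2} and \eqref{e1}, $\int_t^{t+1}\|g\|_{W^{1,r}}ds\le Ce^{-\xi't}$ for every $\xi'<k_0$. We have $\|g\|_{C^\vartheta}\le C\|g\|_1^\delta\|g\|_{W^{1,r}}^{1-\delta}$ for some $\delta>0$. Hence there is $\xi_0\in(k_0,\xi)$ with
\begin{equation}\label{gH}
\int_0^\infty e^{\xi_0t}\|g\|_{C^\vartheta}dt<\infty .
\end{equation}
Near $t=0$ we used \eqref{short} here, together with $\|\rho\dot u\|_r\le C\|\sqrt\rho\,\dot u\|_2^{1/r}\|\dot u\|_{H^1}^{1-1/r}$.

The function $z(y,t)=(\theta(\rho)-\theta(\rho_s))(X(y,t),t)$ solves
\[
z_t+\Pi(z,X)=g(X,t),\qquad\Pi(z,x)=P\big(\theta^{-1}(\theta(\rho_s(x))+z)\big)-P_s(x).
\]
Here $\Pi(0,x)=0$, $\partial_z\Pi(0,x)=k(\rho_s(x))$, and $\partial_z\Pi$ is Lipschitz in $(z,x)$ for bounded $z$. So $\Pi(z,X)=\tilde kz$ with $\tilde k=k(\rho_s(X_\infty(y)))+O(e^{-ct})$.

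Since $X_\infty$ is continuous and onto, there is an open disc $O\subset\Omega$ on which $k(\rho_s(X_\infty))<\xi_0$. By \eqref{gH}, $z\exp\int_0^t\tilde k\,ds$ converges uniformly on $O$ as $t\to\infty$. The limit is zero, because $\|z(t)\|_1\le Ce^{-\xi t}$. Integrating the equation from $t=\infty$ gives $\sup_O|z|=o(e^{-\xi_0t})$.

For $y,y'\in O$, the difference $\delta z=z(y,t)-z(y',t)$ satisfies, by Step 1,
\[
|\partial_t\delta z|\le(\xi_0+Ce^{-ct})|\delta z|+C\big(\sup\nolimits_O|z|+\|g\|_{C^\vartheta}\big)|y-y'|^\vartheta .
\]
After shrinking $O$, we may replace the coefficient $\xi_0$ in this inequality by some $\xi_0'\in(k_0,\xi_0)$. Integrating backward from $t=\infty$ then gives $|\delta z(0)|\le C|y-y'|^\vartheta$. Hence $\rho_0\in C^\vartheta(O)$, a contradiction.
\end{proof}

\section{Appendix I: The linearized system}
\begin{lemma}\label{Llin}
We have $\xi_*>0$. If $\xi_*<k_0$, there is an eigenvalue with real part $-\xi_*$. For $\xi<\xi_*$, every solution of \eqref{lin} in $L^2_{\rm loc}([0,\infty);L^2\times V)$ satisfies
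\[
\|\varsigma(t)\|_2+\|v(t)\|_{H^1}+\|\rho_sv_t(t)\|_{-1,2}\le C(1+t^{-1/2})e^{-\xi t}\|(\varsigma,v)(0)\|_2 .
\]
\end{lemma}
\begin{proof}
We use complex-valued functions, and $^*$ denotes conjugation. Let $\mathcal X$ be the subspace of $L^2\times L^2$ defined by the two constraints in \eqref{lin}, with squared norm $\int(h'(\rho_s)|\varsigma|^2+\rho_s|v|^2)$. Let $\mathcal V=\mathcal X\cap(L^2\times V)$. System \eqref{lin} is governed by the form
\[
\mathfrak a\big((\varsigma,v),(\psi,\phi)\big)=\Q_{\rho_s}(v,\phi^*)+\int h'(\rho_s)\big(\psi^*\dv(\rho_sv)-\varsigma\dv(\rho_s\phi^*)\big).
\]
This form is bounded on $\mathcal V$, and $\operatorname{Re}\mathfrak a(x,x)+\|x\|_{\mathcal X}^2\ge c\|x\|_{\mathcal V}^2$. So solutions are unique and are given by an analytic semigroup $e^{t\mathcal L}$, with $\|e^{t\mathcal L}\|_{\mathcal X\to\mathcal V}\le Ct^{-1/2}$ for $t\le1$. The growth bound of an analytic semigroup equals its spectral bound \cite[Chapter IV]{EN}. This bound is negative, by Step 2 of the proof of Proposition \ref{Prough} with the nonlinear terms deleted.

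Let $-k_0<\operatorname{Re}\zeta<0$. Eliminating $\varsigma$ from the resolvent equation leads to the form
\[
\zeta\int\rho_sv\cdot\phi^*+\Q_{\rho_s}(v,\phi^*)+\zeta^{-1}\int h'(\rho_s)\dv(\rho_sv)\dv(\rho_s\phi^*)
\]
on $V$. Up to a compact form, it equals
\[
\zeta^{-1}\int\nu(\rho_s)\big(\zeta+k(\rho_s)\big)\dv v\,\dv\phi^*+\mu\int\rot v\,\rot\phi^* .
\]
We have $\operatorname{Re}(\zeta+k(\rho_s))\ge c>0$. By the div--rot isomorphism of Appendix II and the Lax--Milgram lemma, the form is Fredholm of index zero. Hence $\zeta$ is either an eigenvalue or a resolvent point.

It follows that the spectral bound is at most $-\xi_*$, which gives the estimate. If $\xi_*<k_0$, the spectral bound equals $-\xi_*$. It is attained, because the spectrum is closed and lies in a sector.
\end{proof}

If $f=0$ and $K=0$, the Helmholtz decomposition decouples \eqref{lin}. The solenoidal part has the eigenvalues $-\mu\lambda/\bar\rho$, where $\lambda$ runs over the Dirichlet eigenvalues of $-\Delta$. The other eigenvalues solve
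\[
\bar\rho\,\zeta^2+\nu(\bar\rho)\lambda(\zeta+k_0)=0,
\]
where $\lambda$ runs over the positive Neumann eigenvalues. Real roots are less than $-k_0$. The roots are non-real exactly when $\nu(\bar\rho)\lambda/(2\bar\rho)<2k_0$, and then their real part is $-\nu(\bar\rho)\lambda/(2\bar\rho)$. This proves the formula in Remark \ref{Rexp}.

\section{Appendix II: Elliptic estimates}
\begin{proof}[Proof of Lemma \ref{Lell}]
Let $L^p_0$ be the space of $L^p$ functions with mean zero. For $1<p<\infty$, the map $\phi\mapsto(\dv\phi,\rot\phi)$ is an isomorphism from $V_p$ onto $L^p_0\times L^p$ in Case 1, and from $V_p/\mathbb R^2$ onto $L^p_0\times L^p_0$ in Case 2 (see \cite{Ar}). This gives the first bound in 2).

Testing \eqref{CR} with fields of prescribed divergence and rotation gives \eqref{e0}. For $p>2$ it gives in the same way
\begin{equation}\label{ep}
\|G-\bar G\|_p+\|\rot v\|_p\le C\big(\|g\|_{-1,p}+\|v\|_{L^p(\pO)}\big).
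\end{equation}

For \eqref{e1}, Case 2 is the Calder\'on--Zygmund estimate. In Case 1, take the Helmholtz decomposition
\[
\nabla G_1+\mu\nabla^\bot w=-g+\mu\nabla^\bot(Kv\cdot n^\bot),\qquad G_1\in W^{1,p},\quad w\in W^{1,p}_0 .
\]
The pair $(G_1,\,w-Kv\cdot n^\bot)$ satisfies the same identity \eqref{CR} as $(G,\rot v)$. By the isomorphism above, the two pairs agree up to a constant in $G$. This proves \eqref{e1}.

Finally, let $\Q_\rho(v,\cdot)=g$. For $p=2$, the bound in 2) is the coercivity of $\Q_\rho$, modulo constants in Case 2. For $p>2$, use \eqref{ep} with $G=\nu\dv v$; the mean and the trace are controlled by the case $p=2$. For $p<2$, take a matrix field $\Psi\in L^{p'}$ and solve $\Q_\rho(w,\phi)=\int\Psi:\nabla\phi$, with $\bar w=0$ in Case 2. Then $\|w\|_{W^{1,p'}}\le C\|\Psi\|_{p'}$ and $\int\Psi:\nabla v=\langle g,w\rangle$. The bound follows by duality.
\end{proof}

\end{document}
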